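\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ch}{ch}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fL}{\mathfrak L}
\newcommand{\good}{\mathrm{good}}
\newcommand{\bad}{\mathrm{bad}}

\begin{document}

\title[A short proof of a two weight inequality]{A short proof of the two weight inequality for Calder\'on--Zygmund operators under the pivotal condition}
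\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a Calder\'on--Zygmund operator on a space of homogeneous type, and let $u$ and $v$ be measures satisfying the pivotal side condition. Duong, Li, Sawyer, Vempati, Wick and Yang showed that, in the presence of an $A_2$ condition, $T$ maps $L^2(u)$ to $L^2(v)$ exactly when two testing conditions hold on cubes. We give a short proof, which also removes the $A_2$ hypothesis. A telescoping identity splits the off-diagonal part of the operator into a paraproduct, controlled directly by testing, and a remainder, controlled directly by the pivotal condition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Statement of Main Results}

The two weight problem asks for which pairs of measures $u$, $v$ a given operator maps $L^2(u)$ to $L^2(v)$. Sawyer \cite{S82,S88} solved it for the maximal function and for fractional and Poisson integrals by testing on indicators of cubes. For the Hilbert transform $H$, Nazarov, Treil and Volberg \cite{NTV} obtained the following result, in which $P(I,u):=\int |I|\,(|I|+\dist(x,I))^{-2}\,du(x)$.

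\medskip
\noindent{\bf Theorem A.}\ \ {\it Assume that $\sup_I P(I,u)P(I,v)<\infty$, that $\sum_i v(I_i)P(I_i,1_Iu)^2\lesssim u(I)$ for all disjoint subintervals $I_i$ of an interval $I$, and that the same holds with $u$ and $v$ exchanged. Then $H(\cdot\,u):L^2(u)\to L^2(v)$ is bounded if and only if $\int_I|H(1_Iu)|^2dv\lesssim u(I)$ and $\int_I|H(1_Iv)|^2du\lesssim v(I)$ for all $I$.}
\medskip

The side condition on subintervals is called the pivotal condition. For $H$ it was weakened in \cite{LSU} and then removed in \cite{LSSU,L}; see also \cite{H18}. For general operators on $\mathbb R^n$ there are theorems with energy side conditions \cite{SSU,SSU2}, and \cite{LSSW} contains a recent account. Duong, Li, Sawyer, Vempati, Wick and Yang \cite[Theorem 2]{DLSVWY} extended Theorem A to all Calder\'on--Zygmund operators on spaces of homogeneous type. Our purpose is to give a short proof of their theorem.

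Throughout, $(X,d,\mu)$ is a space of homogeneous type \cite{CW}. Thus $d$ is a quasi-metric, with $d(x,y)\le A_0(d(x,z)+d(z,y))$, and the balls $B(x,t):=\{y:d(x,y)<t\}$ satisfy
\[
0<\mu(B(x,st))\le C_\mu s^n\mu(B(x,t))<\infty,\qquad s\ge1,\ t>0.
\]
As usual, $d$ and all kernels are taken to be Borel measurable. Put $V(x,y):=\mu(B(x,d(x,y)))$.

\begin{definition}
A \emph{Calder\'on--Zygmund kernel} with smoothness parameter $\kappa\in(0,1]$ is a function $\fK(x,y)$, $x\ne y$, such that $|\fK(x,y)|\le C/V(x,y)$ and
\begin{equation}\label{e:smooth}
|\fK(x,y)-\fK(x',y)|+|\fK(y,x)-\fK(y,x')|\le\frac{C}{V(x,y)}\Big(\frac{d(x,x')}{d(x,y)}\Big)^{\kappa}
\quad\text{if } d(x,x')\le\frac{d(x,y)}{2A_0}.
\end{equation}
\end{definition}

Let $u$ and $v$ be positive Borel measures that are finite on balls. An operator $T$ with kernel $\fK$ acts on such measures through its truncations
\[
T_\alpha(fu)(x):=\int_{d(x,y)>\alpha}\fK(x,y)f(y)\,du(y),\qquad\alpha>0,
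\]
where $f\in L^2(u)$ has bounded support. The operator $T^*$ has kernel $\fK(y,x)$. As in \cite{DLSVWY}, inequalities for $T$ and $T^*$ are understood uniformly in the truncation; the shape of the cutoff is immaterial by Remark \ref{r:trunc}. We write $\cN$ for the best constant in
\begin{equation}\label{e:norm}
\|T(fu)\|_{L^2(v)}\le\cN\|f\|_{L^2(u)}.
\end{equation}

A \emph{grid} is one of the Hyt\"onen--Kairema dyadic systems recalled in Theorem \ref{t:grids}, and a \emph{cube} is a member of a grid. A cube $Q$ of generation $k$ has side length $l(Q)=\delta^k$, a center $x_Q$ and a parent $\widehat Q$. Its Poisson integral is
\[
K(Q,\nu):=\int_X\Big(\frac{l(Q)}{l(Q)+\dist(y,Q)}\Big)^{\kappa}\frac{d\nu(y)}{\mu(B(x_Q,l(Q)+\dist(y,Q)))}.
\]
Fix $0<\epsilon<1$ and an integer $r\ge r_0$, where $r_0$ is a large constant depending only on the space, $\delta$, $\kappa$ and $\epsilon$.

\begin{definition}
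A cube $S$ is \emph{good} in a grid $\cD$ if every $Q\in\cD$ with $l(S)\le\delta^rl(Q)$ satisfies
\[
\max\{\dist(S,Q),\ \dist(S,X\setminus Q)\}\ge l(S)^\epsilon l(Q)^{1-\epsilon}.
\]
Otherwise $S$ is \emph{bad} in $\cD$. The pair $u,v$ satisfies the \emph{pivotal condition} with constant $\cV<\infty$ if
\begin{equation}\label{e:pivotal}
\sum_i v(S_i)K(S_i,1_Qu)^2\le\cV^2u(Q),\qquad \sum_i u(S_i)K(S_i,1_Qv)^2\le\cV^2v(Q)
\end{equation}
whenever $\cD$ is a grid, $Q\in\cD$, and the $S_i\in\cD$ are disjoint strict subcubes of $Q$ that are good in $\cD$.
\end{definition}

\begin{theorem}\label{t:main}
Let $T$ have a Calder\'on--Zygmund kernel with smoothness parameter $\kappa$, and let $u,v$ satisfy the pivotal condition. Then \eqref{e:norm} holds if and only if, for all cubes $Q$,
\begin{equation}\label{e:testing}
\|T(1_Qu)\|_{L^2(Q,v)}\le\cT u(Q)^{1/2},\qquad \|T^*(1_Qv)\|_{L^2(Q,u)}\le\cT v(Q)^{1/2}.
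\end{equation}
The best constants satisfy $\cT\le\cN\lesssim\cT+\cV$.
\end{theorem}

\begin{remark}
Theorem \ref{t:main} contains \cite[Theorem 2]{DLSVWY}. That theorem assumes in addition that $u$ and $v$ have no common point mass and satisfy $u(Q)l(Q)^{-n}K(Q,v)\lesssim\mathcal A_2^2$ and its dual, and it concludes that $\cN\lesssim\mathcal A_2+\cT+\cV$. This $\mathcal A_2$ condition makes both measures finite on balls, unless one of them is zero.

The subpartitions in \cite{DLSVWY} consist of cubes that are good ``in any dyadic grid containing $Q$'', again with $r$ sufficiently large. We take this to mean the grid from which $Q$ and the $S_i$ are drawn. It cannot mean all such grids at once: on the line no $S_i$ would qualify, since all ancestors of $Q$ may share an endpoint with $Q$. Dropping the goodness requirement, as in Theorem A, only strengthens the hypothesis.
\end{remark}

The inequality $\cT\le\cN$ comes from putting $1_Q$ into \eqref{e:norm} and its dual, so only the upper bound for $\cN$ needs proof. The arguments in \cite{NTV,LSU,DLSVWY} sort pairs of Haar functions by their relative position and by their position in a corona. This leads to long range, mid range, neighbor, stopping and several paraproduct forms. In \cite{DLSVWY} the off-diagonal part takes ten forms and four Carleson measure theorems. The simplification offered here is to replace all of this by the identity \eqref{e:telescope} and the estimate for its remainder in Lemma \ref{l:remainder}. The only results we quote are the existence of random grids and the $L^2$ bound for the dyadic maximal function.

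The other ingredients are known. Random grids, good cubes and surgery are due to Nazarov, Treil and Volberg \cite{NTVb}, and two weight surgery appears in \cite{LW,DLSVWY}. The pivotal stopping rule and the kernel estimate for good cubes are from \cite{NTV,Vol}. Stopping on the averages of $f$ as well, in order to sum the paraproduct, follows \cite{LSSU}; see \cite{S19,ASU} for pivotal arguments of this kind with doubling weights. Pairing a conditional expectation with a martingale difference is the organization of \cite{BCR}, used for non-doubling measures in \cite{GH}. The independence of goodness from the finer scales of the same grid is an idea from \cite{H12}. That conditions of pivotal type contain the classical $A_2$ condition is noted in \cite{LSU}.

Decreasing $\epsilon$ or $r$ shrinks the class of good cubes and does not increase $\cV$. We may therefore assume that
\begin{equation}\label{e:eps}
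\epsilon(n+\kappa)\le\kappa/2,
\end{equation}
and it suffices to treat one sufficiently large $r$. Constants $C$, and those implicit in $\lesssim$ and $\approx$, depend only on the space, $\delta$, $\epsilon$ and the kernel constants. Any further dependence is shown by subscripts. We write $\|\cdot\|_u$ for the norm of $L^2(u)$, and $\langle f,g\rangle_v:=\int fg\,dv$.

\section{Preliminaries on Spaces of Homogeneous Type}

\subsection{Random Dyadic Cubes}

Fix $\delta>0$ with $144A_0^8\delta\le1$. For each $k\in\mathbb Z$ fix a maximal $\delta^k$-separated set of \emph{reference points} $\{x^k_\beta\}_\beta$. We use the construction of \cite[Sections 2 and 5]{HK}; see in particular Theorems 2.2, 5.1 and 5.6 there.

\begin{theorem}[Hyt\"onen--Kairema]\label{t:grids}
There are constants $c_1,C_1,\eta>0$, a probability space $(\Omega,\mathbb P)$ of sequences $\omega=(\omega_i)_{i\in\mathbb Z}$ with independent coordinates, and systems $\cD(\omega)=\bigcup_k\cD_k(\omega)$ of Borel sets, $\cD_k(\omega)=\{Q^k_\beta(\omega)\}_\beta$, with the following properties.
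\begin{enumerate}
\item $\cD_k$ is a partition of $X$ that refines $\cD_{k-1}$.
\item Each $Q=Q^k_\beta$ has a center $x_Q$ with $B(x_Q,c_1\delta^k)\subset Q\subset B(x_Q,C_1\delta^k)$ and $d(x_Q,x^k_\beta)\le C_1\delta^k$.
\item The interior and closure of $Q^k_\beta$ depend only on $(\omega_i)_{i\ge k}$. The index of its parent depends only on $\omega_{k-1}$ and $\omega_k$.
\item For $x\in X$, $k\in\mathbb Z$ and $\tau>0$, the probability that some $Q\in\cD_k$ has $x\in\overline Q$ and $\dist(x,X\setminus\operatorname{int}Q)\le\tau\delta^k$ is at most $C\tau^\eta$.
\end{enumerate}
\end{theorem}

A cube always carries its generation, and inclusions within one grid refer to the tree order. Say that $\cD_k$ \emph{cuts} a set if the set meets two cubes of $\cD_k$. By (4),
\begin{equation}\label{e:cut}
\mathbb P\big(\cD_k\text{ cuts }B(x,\tau\delta^k)\big)\lesssim\tau^\eta.
\end{equation}
By (4) and Fubini's theorem, almost surely the boundaries of all cubes are null for $u+v$.

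\begin{lemma}\label{l:bad}
For $x\in X$ and $j\in\mathbb Z$ there is an event $\cB(x,j)$, depending only on $(\omega_i)_{i<j}$ and of probability $\lesssim\delta^{\epsilon\eta r}$, with the following property. If $\omega\notin\cB(x,j)$, then every cube $S\subset B(x,2A_0C_1\delta^j)$ of generation $j$ or $j+1$, from any grid, is good in $\cD(\omega)$.
\end{lemma}

\begin{proof}
For $s\ge r-1$ put $t_s:=\delta^{\epsilon s}\delta^{j-s}\ge\delta^j$. Let $\cB_s$ be the event that two cubes of $\cD_{j-1}$ with reference points in $B(x,Ct_s)$ have different ancestors in $\cD_{j-s}$. By (3) it depends only on $(\omega_i)_{i<j}$. When it occurs, $\cD_{j-s}$ cuts $B(x,C't_s)$, so $\mathbb P(\cB_s)\lesssim\delta^{\epsilon\eta s}$. Set $\cB(x,j):=\bigcup_{s\ge r-1}\cB_s$.

If $S$ is bad in $\cD(\omega)$, then for some $s\ge r-1$ there are two points within distance $t_s$ of $S$ that lie in different cubes of $\cD_{j-s}$. For $C$ large enough, the cubes of $\cD_{j-1}$ containing these points show that $\cB_s$ occurs.
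\end{proof}

\subsection{Estimates at a Single Scale}

For $t>0$ set
\[
p_t(x,y):=\Big(\frac t{t+d(x,y)}\Big)^\kappa\frac1{\mu(B(x,t+d(x,y)))},\qquad P_t\nu(x):=\int_X p_t(x,y)\,d\nu(y).
\]
By doubling,
\begin{equation}\label{e:KP}
K(Q,\nu)\approx P_{l(Q)}\nu(x),\qquad x\in Q.
\end{equation}
The next two lemmas also hold with $u$ and $v$ exchanged.

\begin{lemma}\label{l:poisson}
For all $t>0$ and $h\in L^2(u)$ we have $\|P_t(|h|u)\|_v\lesssim\cV\|h\|_u$.
\end{lemma}

\begin{proof}
We first check that every ball $B=B(x,t)$ satisfies
\begin{equation}\label{e:A2}
u(B)v(B)\lesssim\cV^2\mu(B)^2.
\end{equation}
By \eqref{e:cut} there is $j$ with $\delta^j\approx t$ such that $\cD_j$ cuts $B$ with probability less than $1/2$. As $r$ is large, also $\mathbb P(\cB(x,j))<1/2$. Hence $B$ lies in a cube $S$ of generation $j$ that is good in its own grid. Apply \eqref{e:pivotal} to the single subcube $S$ of $\widehat S$. Since $K(S,1_{\widehat S}u)\gtrsim u(\widehat S)/\mu(B)$, we get $v(S)u(\widehat S)\lesssim\cV^2\mu(B)^2$, and \eqref{e:A2} follows.

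Now let $A_th(x):=\mu(B(x,t))^{-1}\int_{B(x,t)}|h|\,du$. Cauchy--Schwarz, Fubini and \eqref{e:A2} for $B(y,2A_0t)$ give
\[
\|A_th\|_v^2\le\int_X|h(y)|^2\int_{B(y,t)}\frac{u(B(x,t))}{\mu(B(x,t))^2}\,dv(x)\,du(y)\lesssim\cV^2\|h\|_u^2.
\]
Finally, $P_t(|h|u)\lesssim\sum_{i\ge0}2^{-i\kappa}A_{2^it}h$.
\end{proof}

\begin{lemma}\label{l:scale}
Let $t=\delta^i$ and $0<\lambda<1$. Let $\fL$ be a kernel with $|\fL|\le|\fK|$ that vanishes for $d(x,y)<\lambda t$ and equals $\fK$ for $d(x,y)>t/\lambda$. Let $h\in L^2(u)$ and $\psi\in L^2(v)$ have bounded supports, and assume that either
\begin{enumerate}
\item[(a)] both are supported in one set of diameter at most $t/\lambda$, or
\item[(b)] $\int_S\psi\,dv=0$ for all cubes $S$ of generation $i$ in some grid.
\end{enumerate}
Then
\[
\Big|\iint\fL(x,y)h(y)\psi(x)\,du(y)\,dv(x)\Big|\le C_\lambda\cV\|h\|_u\|\psi\|_v.
\]
\end{lemma}

\begin{proof}
The size estimate and doubling give $|\fL(x,y)|\le C_\lambda/\mu(B(x,t))$ everywhere. In case (a) this is at most $C_\lambda p_t(x,y)$ on the supports. In case (b) we may replace $\fL(x,y)$ by $\fL(x,y)-\fL(x_S,y)$ for $x\in S$. This difference is also at most $C_\lambda p_t(x,y)$: for a large constant $C$, use the preceding bound when $d(x,y)\le Ct/\lambda$, and \eqref{e:smooth} otherwise. In both cases Lemma \ref{l:poisson} finishes the proof.
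\end{proof}

\begin{remark}\label{r:trunc}
Let $0\le\chi\le1$ equal $1$ on $[\alpha,\alpha']$ and vanish off $[\alpha/2,2\alpha']$. Then $\chi(d(x,y))\fK(x,y)$ differs from the kernel of $T_\alpha-T_{\alpha'}$ by $O(p_\alpha+p_{\alpha'})$, so the two operators differ by $O(\cV)$ in norm. Also, $T_{\alpha'}$ vanishes between two given bounded sets once $\alpha'$ is large. Thus using such cutoffs changes $\cN+\cV$ and $\cT+\cV$ only by bounded factors.
\end{remark}

\section{First Reduction in the Proof of the Main Theorem}

Fix $\alpha>0$ and $x_0\in X$, and from now on write $T=T_\alpha$. For $R>\alpha$ let $\cN(R)$ be the supremum of $|\langle T(fu),g\rangle_v|$ over $f,g$ supported in $B(x_0,R)$ with $\|f\|_u,\|g\|_v\le1$. We will prove that, for a constant $\Lambda\approx1$,
\begin{equation}\label{e:goal}
\cN(R)\le C_r(\cT+\cV)+\tfrac12\,\cN(\Lambda R).
\end{equation}
This implies Theorem \ref{t:main}. Indeed, $|\fK(x,y)|\lesssim p_t(x,y)$ for $t\le d(x,y)\le2t$, so Lemma \ref{l:poisson} gives $\cN(R)\lesssim\cV\log(2R/\alpha)$. Hence $2^{-i}\cN(\Lambda^iR)\to0$, and iterating \eqref{e:goal} yields $\cN(R)\le2C_r(\cT+\cV)$ uniformly in $R$ and $\alpha$.

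\subsection{Reduction to Finitely Many Scales}

Fix $R$, $f$ and $g$ as above, and define integers $M\le N$ by
\[
\delta^{M+1}<R\le\delta^M,\qquad\delta^{N+1}\le\alpha<\delta^N.
\]
Choose $\Lambda$ so that every cube of generation $M$ that meets $B(x_0,R)$ lies in $B(x_0,\Lambda R)$. All the pieces of $f$ and $g$ below are supported in this larger ball.

Take two independent random grids $\cD=\cD(\omega)$ and $\cG=\cD(\omega')$, and let $\mathbb E$ be the expectation over both. Let $E_kf$ be the conditional expectation of $f$ with respect to $\cD_k$ and $u$, and put $\Delta_Qf:=1_Q(E_{k+1}f-E_kf)$ for $Q\in\cD_k$. Define $E_kg$ and $\Delta_Sg$ in the same way from $\cG$ and $v$. Lemma \ref{l:scale}(b) and its dual, applied to the kernel of $T$ with $i=N$ and $\lambda=\delta$, show that
\begin{equation}\label{e:fine}
|\langle T(fu),g-E_Ng\rangle_v|+|\langle T((f-E_Nf)u),E_Ng\rangle_v|\lesssim\cV.
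\end{equation}
So we may replace $f$ and $g$ by $E_Nf$ and $E_Ng$.

\subsection{The Good and Bad Parts}

Call a cube $Q^j_\beta$ of either grid \emph{safe} if neither $\omega$ nor $\omega'$ belongs to $\cB(x^j_\beta,j)$. By Lemma \ref{l:bad}, a safe cube and all its children are good in both $\cD$ and $\cG$. Put
\[
f_M:=E_Mf,\qquad f_k:=\sum_{Q\in\cD_{k-1}\text{ safe}}\Delta_Qf\quad(M<k\le N),\qquad f_\good:=\sum_{k=M}^Nf_k,
\]
and $f_\bad:=E_Nf-f_\good$. Define $g_j$, $g_\good$ and $g_\bad$ likewise. Let $c_Q$ be the value of $f_k$ on $Q\in\cD_k$, which we take to be $0$ if $u(Q)=0$. By orthogonality,
\begin{equation}\label{e:bessel}
\sum_{k=M}^N\sum_{Q\in\cD_k}|c_Q|^2u(Q)=\sum_{k=M}^N\|f_k\|_u^2=\|f_\good\|_u^2\le1,\qquad\sum_{j=M}^N\|g_j\|_v^2\le1.
\end{equation}

The safety of $Q=Q^j_\beta(\omega)$ depends only on $\omega'$ and $(\omega_i)_{i<j}$. Since boundaries are almost surely null, Theorem \ref{t:grids}(3) shows that $\|\Delta_Qf\|_u$ agrees almost surely with a function of $(\omega_i)_{i\ge j}$. The two are therefore independent, and
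\[
\mathbb E\|f_\bad\|_u^2=\sum_{j=M}^{N-1}\sum_\beta\mathbb P(Q^j_\beta\text{ is not safe})\,\mathbb E\|\Delta_{Q^j_\beta}f\|_u^2\lesssim\delta^{\epsilon\eta r}.
\]
The same holds for $g$. Fix $r$ so large that $\mathbb E(\|f_\bad\|_u+\|g_\bad\|_v)\le1/4$. With \eqref{e:fine} we obtain
\begin{equation}\label{e:reduced}
|\langle T(fu),g\rangle_v|\le\mathbb E|\langle T(f_\good u),g_\good\rangle_v|+C\cV+\tfrac14\,\cN(\Lambda R).
\end{equation}

\section{Main Decomposition}

We split the good part according to generations only. With $M\le j,k\le N$,
\[
\langle T(f_\good u),g_\good\rangle_v=\Big(\sum_{|j-k|\le r}+\sum_{j>k+r}+\sum_{k>j+r}\Big)\langle T(f_ku),g_j\rangle_v=:\Sigma_0+\Sigma_1+\Sigma_2.
\]

\begin{lemma}[Surgery]\label{l:surgery}
For every integer $m\ge1$,
\[
\mathbb E|\Sigma_0|\le C_r\cT+C_{r,m}\cV+C_r\delta^{m\eta/2}\cN(\Lambda R).
\]
\end{lemma}

\begin{proposition}\label{p:below}
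For every pair of grids, $|\Sigma_1|\lesssim\cT+\cV$.
\end{proposition}

Exchanging $(T,u,f,\cD)$ with $(T^*,v,g,\cG)$ gives the same bound for $\Sigma_2$. If we choose $m$ with $C_r\delta^{m\eta/2}\le1/4$, these estimates and \eqref{e:reduced} give \eqref{e:goal}. We prove the lemma now and the proposition in Section \ref{s:stopping}.

\begin{proof}[Proof of Lemma \ref{l:surgery}]
Let $|j-k|\le r$. For $Q\in\cD_k$ let $Q^*\supset Q$ be the union of the cubes of $\cD_{k+m}$ at distance less than $\delta^{k+m}$ from $Q$. By doubling, the sets $Q^*$, $Q\in\cD_k$, have bounded overlap, uniformly in $m$. Put $Z_k:=\bigcup_{Q\in\cD_k}(Q^*\setminus Q)$ and write
\[
\langle T(f_ku),g_j\rangle_v=\sum_{Q\in\cD_k}c_Q\big\langle T(1_Qu),\,(1_Q+1_{X\setminus Q^*}+1_{Q^*\setminus Q})\,g_j\big\rangle_v.
\]
By testing and Cauchy--Schwarz, the terms with $1_Q$ contribute at most $\cT\|f_k\|_u\|g_j\|_v$.

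The terms with $1_{X\setminus Q^*}$ add up to the pairing of $f_k$ and $g_j$ through the kernel
\[
\fL(x,y):=\fK(x,y)1_{\{d(x,y)>\alpha\}}\sum_{Q\in\cD_k}1_{X\setminus Q^*}(x)1_Q(y).
\]
It vanishes for $d(x,y)<\delta^{k+m}$ and equals $\fK$ for $d(x,y)>C\delta^k$. So these terms contribute at most $C_{r,m}\cV\|f_k\|_u\|g_j\|_v$, by Lemma \ref{l:scale} with $i=j-1$; use (a) if $j=M$ and (b) if $j>M$.

The terms with $1_{Q^*\setminus Q}$ contribute at most
\[
\cN(\Lambda R)\sum_{Q\in\cD_k}|c_Q|u(Q)^{1/2}\|1_{Q^*\setminus Q}\,g_j\|_v\lesssim\cN(\Lambda R)\|f_k\|_u\|1_{Z_k}g_j\|_v.
\]
If $x\in Z_k$, then $\cD_k$ cuts $B(x,C\delta^{k+m})$. This event depends only on $\omega$ and has probability $\lesssim\delta^{m\eta}$. On the other hand $|g_j|\le|D_jg|$, where $D_Mg:=E_Mg$ and $D_jg:=E_jg-E_{j-1}g$ for $j>M$, and these functions depend only on $\omega'$. Hence
\[
\mathbb E\sum_{|j-k|\le r}\|1_{Z_k}g_j\|_v^2\lesssim r\delta^{m\eta}\,\mathbb E\sum_j\|D_jg\|_v^2\le r\delta^{m\eta}.
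\]
Now sum the three contributions over $|j-k|\le r$, using Cauchy--Schwarz and \eqref{e:bessel}.
\end{proof}

\section{Stopping Cubes and the Telescoping Identity}\label{s:stopping}

We turn to Proposition \ref{p:below}. The grids are now fixed, and $Q$ and $F$ denote cubes of $\cD$ of generations $M,\dots,N$.

\subsection{The Stopping Cubes}

For $Q\in\cD_k$ let $a_Q$ be the value of $f_M+\dots+f_k$ on $Q$. If $u(Q)>0$, this is the $u$-average of $f_\good$ over $Q$, and we let $b_Q$ be the $u$-average of $|f_\good|$ over $Q$. If $u(Q)=0$, put $b_Q:=|a_Q|$.

Let $\ch(F)$ be the family of maximal cubes among those strict subcubes $Q$ of $F$ that are good in $\cD$ and satisfy
\begin{equation}\label{e:stop}
|a_Q|>4b_F\qquad\text{or}\qquad v(Q)K(Q,1_Fu)^2>4\cV^2u(Q).
\end{equation}
Let $\cF$ be the smallest family that contains $\cD_M$ and contains $\ch(F)$ whenever it contains $F$. Write $\pi Q$ for the smallest member of $\cF$ containing $Q$.

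The cubes of $\ch(F)$ of the first kind have total $u$-measure at most $u(F)/4$, because $|a_Q|u(Q)\le\int_Q|f_\good|\,du$. So do those of the second kind, by \eqref{e:pivotal}. Thus the disjoint sets $F\setminus\bigcup\ch(F)$, $F\in\cF$, have $u$-measure at least $u(F)/2$. The $L^2(u)$ bound for the dyadic maximal function $\mathcal M_u$ gives
\begin{equation}\label{e:sparse}
\sum_{F\in\cF}b_F^2\,u(F)\le2\|\mathcal M_uf_\good\|_u^2\le8.
\end{equation}

Suppose $Q\notin\cF$. If $Q$ is good in $\cD$, then both inequalities in \eqref{e:stop} fail for $F=\pi Q$. If $Q$ is bad in $\cD$, then $\widehat Q$ is not safe, so $c_Q=0$ and $a_Q=a_{\widehat Q}$. It follows, by induction on the generation for the first line, that
\begin{align}
|a_Q|&\le4b_{\pi Q}&&\text{for all }Q,\label{e:avg}\\
|c_Q|^2v(Q)K(Q,1_{\pi Q}u)^2&\le4\cV^2|c_Q|^2u(Q)&&\text{for all }Q\notin\cF.\label{e:nostop}
\end{align}

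\subsection{The Telescoping Identity}

On $Q\in\cD_k$ the function $f_M+\dots+f_k$ agrees with
\[
\phi_Q:=a_Q1_{\pi Q},
\]
to which the testing condition applies. We compare their increments. Put
\[
h_Q:=f_k-(\phi_Q-\phi_{\widehat Q}),\qquad Q\in\cD_k,
\]
with $\phi_{\widehat Q}:=0$ when $k=M$. Summing over $Q$ and its ancestors gives, on all of $X$,
\begin{equation}\label{e:telescope}
f_M+\dots+f_k=\phi_Q+\sum_{Q'\supset Q}h_{Q'},\qquad Q\in\cD_k.
\end{equation}

\begin{lemma}\label{l:remainder}
Each $h_Q$ vanishes on $Q$, and $\sum_Qv(Q)K(Q,|h_Q|u)^2\lesssim\cV^2$.
\end{lemma}

\begin{proof}
On $Q\in\cD_k$ both $f_k$ and $\phi_Q-\phi_{\widehat Q}$ equal $c_Q$. Off $Q$ we have
\[
h_Q-f_k=\begin{cases}
0,&Q\in\cD_M,\\
-c_Q1_{\pi Q},&Q\notin\cF,\\
a_{\widehat Q}1_F,&Q\in\ch(F),\ F\in\cF.
\end{cases}
\]
In the last case $\pi\widehat Q=F$, so $|a_{\widehat Q}|\le4b_F$. Hence the sum in question is at most a constant times
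\[
\sum_k\sum_{Q\in\cD_k}v(Q)K(Q,|f_k|u)^2+\sum_{Q\notin\cF}|c_Q|^2v(Q)K(Q,1_{\pi Q}u)^2+\sum_{F\in\cF}b_F^2\sum_{Q\in\ch(F)}v(Q)K(Q,1_Fu)^2.
\]
Apply \eqref{e:KP} and Lemma \ref{l:poisson} to the first term, \eqref{e:nostop} to the second, and \eqref{e:pivotal} to the third. The result is at most a constant times
\[
\cV^2\Big(\sum_k\|f_k\|_u^2+\sum_Q|c_Q|^2u(Q)+\sum_{F\in\cF}b_F^2\,u(F)\Big)\le10\,\cV^2,
\]
by \eqref{e:bessel} and \eqref{e:sparse}.
\end{proof}

Let $\cS$ be the finite family of safe cubes $S\in\cG_i$, $M+r\le i<N$, that meet $B(x_0,R)$. Such a cube is good in $\cD$, so it lies in a single cube $Q(S)\in\cD_{i-r}$. In $\Sigma_1$ the function $\Delta_Sg$ is paired with $f_M+\dots+f_{i-r}$. By \eqref{e:telescope},
\[
\Sigma_1=\sum_{S\in\cS}\langle T(\phi_{Q(S)}u),\Delta_Sg\rangle_v+\sum_{s\ge r}\sum_Q\sum_{\substack{S\in\cS,\ S\subset Q\\ l(S)=\delta^sl(Q)}}\langle T(h_Qu),\Delta_Sg\rangle_v=:\Sigma_{\mathrm{par}}+\Sigma_{\mathrm{rem}}.
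\]

\subsection{Control of the Paraproduct Term}

For $F\in\cF$ let $G_F:=\sum a_{Q(S)}\Delta_Sg$, where the sum is over the $S\in\cS$ with $\pi Q(S)=F$. Then $G_F$ is supported in $F$, and $\Sigma_{\mathrm{par}}=\sum_F\langle T(1_Fu),G_F\rangle_v$. By testing, orthogonality and \eqref{e:avg}, followed by Cauchy--Schwarz and \eqref{e:sparse},
\[
|\Sigma_{\mathrm{par}}|\le4\cT\sum_{F\in\cF}b_F\,u(F)^{1/2}\Big(\sum_{S\in\cS:\ \pi Q(S)=F}\|\Delta_Sg\|_v^2\Big)^{1/2}\lesssim\cT.
\]

\subsection{Control of the Remainder Term}

Let $S\in\cS$ and $S\subset Q$, with $l(S)=\delta^sl(Q)$ and $s\ge r$. By goodness,
\[
\dist(S,X\setminus Q)\ge\delta^{\epsilon s}l(Q)\ge l(S)>\alpha.
\]
So the kernel of $T$ equals $\fK$ on $S\times(X\setminus Q)$. For $x\in S$ and $y\notin Q$ we have $d(x_S,y)\ge\frac12\delta^{\epsilon s}(l(Q)+d(x_S,y))$. As $r$ is large, we also have $d(x,x_S)\le C_1\delta^sl(Q)\le d(x_S,y)/(2A_0)$. Thus \eqref{e:smooth}, doubling and \eqref{e:eps} give
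\[
|\fK(x,y)-\fK(x_S,y)|\lesssim\delta^{s\kappa-\epsilon s(n+\kappa)}p_{l(Q)}(x_S,y)\le\delta^{s\kappa/2}p_{l(Q)}(x_S,y).
\]
Since $h_Q$ vanishes on $Q$ and $\int\Delta_Sg\,dv=0$, this and \eqref{e:KP} yield
\[
|\langle T(h_Qu),\Delta_Sg\rangle_v|\lesssim\delta^{s\kappa/2}K(Q,|h_Q|u)\,v(S)^{1/2}\|\Delta_Sg\|_v.
\]
For fixed $s$, the cubes $S$ attached to a given $Q$ are disjoint subsets of $Q$, and each $S$ is attached to at most one $Q$. By Cauchy--Schwarz and Lemma \ref{l:remainder},
\[
|\Sigma_{\mathrm{rem}}|\lesssim\sum_{s\ge r}\delta^{s\kappa/2}\Big(\sum_Qv(Q)K(Q,|h_Q|u)^2\Big)^{1/2}\Big(\sum_{S\in\cS}\|\Delta_Sg\|_v^2\Big)^{1/2}\lesssim\cV.
\]
This proves Proposition \ref{p:below}, and with it Theorem \ref{t:main}.\qed

\begin{thebibliography}{99}

\bibitem{ASU} M. Alexis, E. T. Sawyer and I. Uriarte-Tuero, \emph{A weak to strong type $T1$ theorem for general smooth Calder\'on--Zygmund operators with doubling weights, II}, arXiv:2111.06277.

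\bibitem{BCR} G. Beylkin, R. Coifman and V. Rokhlin, \emph{Fast wavelet transforms and numerical algorithms I}, Comm. Pure Appl. Math. \textbf{44} (1991), 141--183.

\bibitem{CW} R. R. Coifman and G. Weiss, \emph{Analyse harmonique non-commutative sur certains espaces homog\`enes}, Lecture Notes in Math. 242, Springer, 1971.

\bibitem{DLSVWY} X. T. Duong, J. Li, E. T. Sawyer, M. N. Vempati, B. D. Wick and D. Yang, \emph{A two weight inequality for Calder\'on--Zygmund operators on spaces of homogeneous type with applications}, J. Funct. Anal. \textbf{281} (2021), no. 9. Numbering refers to arXiv:2006.05628.

\bibitem{GH} A. Grau de la Herr\'an and T. Hyt\"onen, \emph{Dyadic representation and boundedness of nonhomogeneous Calder\'on--Zygmund operators with mild kernel regularity}, Michigan Math. J. \textbf{67} (2018), 757--786.

\bibitem{H12} T. Hyt\"onen, \emph{The sharp weighted bound for general Calder\'on--Zygmund operators}, Ann. of Math. \textbf{175} (2012), 1473--1506.

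\bibitem{H18} T. Hyt\"onen, \emph{The two-weight inequality for the Hilbert transform with general measures}, Proc. Lond. Math. Soc. \textbf{117} (2018), 483--526.

\bibitem{HK} T. Hyt\"onen and A. Kairema, \emph{Systems of dyadic cubes in a doubling metric space}, Colloq. Math. \textbf{126} (2012), 1--33.

\bibitem{L} M. T. Lacey, \emph{Two-weight inequality for the Hilbert transform: a real variable characterization, II}, Duke Math. J. \textbf{163} (2014), 2821--2840.

\bibitem{LSSU} M. T. Lacey, E. T. Sawyer, C.-Y. Shen and I. Uriarte-Tuero, \emph{Two-weight inequality for the Hilbert transform: a real variable characterization, I}, Duke Math. J. \textbf{163} (2014), 2795--2820.

\bibitem{LSU} M. T. Lacey, E. T. Sawyer and I. Uriarte-Tuero, \emph{A two weight inequality for the Hilbert transform assuming an energy hypothesis}, J. Funct. Anal. \textbf{263} (2012), 305--363.

\bibitem{LW} M. T. Lacey and B. D. Wick, \emph{Two weight inequalities for Riesz transforms: uniformly full dimension weights}, arXiv:1312.6163.

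\bibitem{LSSW} J. Li, C.-Y. Shen, E. T. Sawyer and B. D. Wick, \emph{Two-weight $T1$ theorem for fractional Riesz transforms: one measure supported on a $C^{1,\mathrm{Dini}}$ curve}, arXiv:2610.16123.

\bibitem{NTVb} F. Nazarov, S. Treil and A. Volberg, \emph{The $Tb$-theorem on non-homogeneous spaces}, Acta Math. \textbf{190} (2003), 151--239.

\bibitem{NTV} F. Nazarov, S. Treil and A. Volberg, \emph{Two weight estimate for the Hilbert transform and corona decomposition for non-doubling measures}, preprint (2004), arXiv:1003.1596.

\bibitem{S82} E. T. Sawyer, \emph{A characterization of a two-weight norm inequality for maximal operators}, Studia Math. \textbf{75} (1982), 1--11.

\bibitem{S88} E. T. Sawyer, \emph{A characterization of two weight norm inequalities for fractional and Poisson integrals}, Trans. Amer. Math. Soc. \textbf{308} (1988), 533--545.

\bibitem{S19} E. T. Sawyer, \emph{A $T1$ theorem for general Calder\'on--Zygmund operators with comparable doubling weights, and optimal cancellation conditions}, arXiv:1906.05602.

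\bibitem{SSU} E. T. Sawyer, C.-Y. Shen and I. Uriarte-Tuero, \emph{A two weight theorem for $\alpha$-fractional singular integrals with an energy side condition}, Rev. Mat. Iberoam. \textbf{32} (2016), 79--174.

\bibitem{SSU2} E. T. Sawyer, C.-Y. Shen and I. Uriarte-Tuero, \emph{A good-$\lambda$ lemma, two weight $T1$ theorems without weak boundedness, and a two weight accretive global $Tb$ theorem}, arXiv:1609.08125.

\bibitem{Vol} A. Volberg, \emph{Calder\'on--Zygmund capacities and operators on nonhomogeneous spaces}, CBMS Regional Conf. Ser. in Math. 100, Amer. Math. Soc., 2003.

\end{thebibliography}

\end{document}
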